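\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\M{\mathbb M}
\def\uX{\underline X}
\def\uS{\underline S}
\def\uA{\underline A}
\def\uB{\underline B}
\def\ua{\underline a}
\def\us{\underline s}
\def\up{\underline p}
\def\uQ{\underline Q}
\def\CX{\C\langle\uX\rangle}
\def\tr{\operatorname{tr}}
\def\E{\mathcal E}

\title[Noncommutative Bernstein-Markov inequalities]{Bernstein-Markov Inequalities for Noncommutative Distributions with Conjugate Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

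\begin{document}

\begin{abstract}
We prove that the Christoffel-Darboux kernels of a bounded trace with finite free Fisher information grow at most exponentially in the degree, so that its Siciak functions are finite at every matrix level. For the free Gibbs laws of all uniformly convex polynomial potentials we prove the Haagerup inequality $\|f\|_\infty\le C(\deg f)^{3/2}\|f\|_2$, in which the exponent is optimal. We show that the support conjecture of Belinschi, Magron and Vinnikov fails as stated, and prove a corrected form for these laws: one sublevel set of the kernel in each degree singles out the matrix tuples that approximate the law in moments and in norm.
\end{abstract}

\maketitle

\section{Introduction}

This paper investigates what the Christoffel-Darboux kernels of a noncommutative distribution reveal about it when the variables are not freely independent. For a measure $\mu$ on $\mathbb R^n$, the answer rests on two inequalities. If $\mu$ is not too thin, the coefficients of a polynomial $f$ of degree $d$ are at most $C^d\|f\|_{L^2(\mu)}$, and the Green function of the support is finite. If $\mu$ has the Bernstein-Markov property, then $\|f\|_{L^\infty(\mu)}\le e^{o(d)}\|f\|_{L^2(\mu)}$. The kernel then grows subexponentially on the support and exponentially off it, so its sublevel sets recover the support from the moments \cite{ST,LP}.

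Belinschi, Magron and Vinnikov \cite{BMV} introduced kernels, Siciak functions and Bernstein-Markov properties for a bounded trace $\tau$ on noncommutative polynomials. Their theory assumes that the Siciak functions are finite, which they verify for single variables and for free products. They raise the question of how the Bernstein-Markov property relates to conjugate variables and free entropy. They also conjecture, for free families, that the matrices in a sublevel set of the kernel approximate $\tau$ in moments and in norm.

We establish both inequalities from hypotheses on the conjugate variables. Theorem \ref{polya} shows that finite free Fisher information implies the first one. Bounded conjugate variables do not imply the second (Example \ref{amenable}), but convexity does. Our main result, Theorem \ref{haagerup}, states that the free Gibbs law of any uniformly convex polynomial potential satisfies
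\begin{equation}\label{main}
\|f\|_\infty\le Cd^{3/2}\|f\|_2,\qquad \deg f\le d,\quad d\ge1,
\end{equation}
however strong the interaction. We deduce the asymptotics of the kernels up to polynomial factors (Theorem \ref{green}). The conjecture of \cite{BMV} already fails for two free semicirculars (Example \ref{false}). Theorem \ref{support} shows that both of its conclusions hold for these Gibbs laws once the kernel is applied to rank one projections, rather than to the identity, and the level is chosen accordingly.

Inequalities like \eqref{main} go back to Haagerup \cite{Haa}. They are known for semicircular and $q$-Gaussian families \cite{Boz} and are preserved by free products \cite{HKR}. Those proofs use an explicit Fock space, which a Gibbs law does not provide. Free transport \cite{GS14} does not preserve the degree, and to our knowledge \eqref{main} is new even for small perturbations of the quadratic potential. The closest results concern the free Laplacian under the curvature bound of Definition \ref{convex}. Diez \cite{Diez} proves that its resolvent is compact and that $W^*(\tau)$ embeds in a free group factor. The preprint \cite{Ric} proves hypercontractivity and a Haagerup-type inequality for its eigenspaces, which in general are not spaces of polynomials. As for Theorem \ref{polya}, finite Fisher information is known to exclude algebraic relations \cite{CS,MSW}, with estimates for each fixed polynomial in \cite{BM}. These arguments remove one letter at a time, and their constants are not exponential in the degree.

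The new tool is an identity of Christoffel-Darboux type which halves the degree in one step. It gives Theorem \ref{polya}, and that theorem implies that polynomials of degree $d$ essentially lie in the spectral subspace $[0,Cd]$ of the Laplacian. A Nash inequality, obtained from a free Hamiltonian flow, then yields \eqref{main}. For free entropy we have only a partial result, given in Section \ref{concl}.

\section{Preliminaries}

\subsection{Traces, kernels and Siciak functions}
Let $\CX_d$ be the space of polynomials of degree at most $d$ in selfadjoint noncommuting letters $X_1,\dots,X_n$, and let $c_w(f)$ be the coefficient of the word $w$ in $f$. We fix a bounded tracial state $\tau$, realized by a selfadjoint tuple $\ua$ generating $C^*(\tau)\subset W^*(\tau)$. We also write $\tau$ for the trace of any larger tracial von Neumann algebra. Put $\|f\|_p=\|f(\ua)\|_{L^p}$, $\|\uA\|=\max_i\|A_i\|$ and $R=\|\ua\|$. The hermitian matrices in $\M_k(\C)$ form the space $\mathbb S_k$, and $\tr_k$ is the normalized trace. A sequence $\uA^{(k)}\in\mathbb S_k^n$ \emph{converges strongly} to $\tau$ if $\tr_kf(\uA^{(k)})\to\tau(f)$ and $\|f(\uA^{(k)})\|\to\|f\|_\infty$ for all $f$.

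If $\tau$ is faithful, with orthonormal polynomials $P_w$, the kernel of \cite{BMV} at $\uA\in\M_k(\C)^n$ is the map
\[
\kappa_{\tau,d}(\uA,\uA^\star)(C)=\sum_{|w|\le d}P_w(\uA)CP_w(\uA)^\star .
\]
For any tuple of bounded operators, define
\[
K_d(\uA)=\sup_{f\in\CX_d,\ \|f\|_2\le1}\|f(\uA)\|^2,\qquad
S_d(\uA)=\sup_{f\in\CX_d,\ \|f\|_\infty\le1}\|f(\uA)\|^2 .
\]
The functional $f\mapsto\langle f(\uA)u,v\rangle$ on $\CX_d$ has squared norm $\sum_w|\langle P_w(\uA)u,v\rangle|^2$. Hence, for matrices,
\begin{equation}\label{rankone}
K_d(\uA)=\max_{\|u\|=1}\|\kappa_{\tau,d}(\uA,\uA^\star)(uu^\star)\| .
\end{equation}
Both the norm and the normalized trace of $\kappa_{\tau,d}(\uA,\uA^\star)(I_k)$ therefore lie between $K_d(\uA)/k$ and $kK_d(\uA)$.

The function $\Phi^\infty_{\tau,d}(\uA)$ of \cite{BMV} is the supremum of $\|\sum_{|w|\le d}c_w\uA^w\|^2$ over all $c_w\in\M_k(\C)$ with $\|\sum c_w\otimes\ua^w\|\le1$. The variant $\Phi^2_{\tau,d}$ measures $\sum c_w\uA^w$ in the normalized Hilbert-Schmidt norm. Working entry by entry gives
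\begin{equation}\label{compare}
S_d/k\le\Phi^\infty_{\tau,d}/k\le\Phi^2_{\tau,d}\le\Phi^\infty_{\tau,d}\le k^4S_d .
\end{equation}
For $\bullet\in\{2,\infty\}$, the \emph{Siciak functions} $\Phi^\bullet_\tau$ and $\Sigma^\bullet_\tau$ are the upper semicontinuous regularizations of $\limsup_d(\Phi^\bullet_{\tau,d})^{1/d}$ and $\sup_{d\ge1}(\Phi^\bullet_{\tau,d})^{1/d}$. The trace has the \emph{$\mathfrak C$-Bernstein-Markov property} if $\mathfrak C=\limsup_dK_d(\ua)^{1/2d}$ is finite, and the \emph{Bernstein-Markov property} if $\mathfrak C=1$. Allowing matrix coefficients of a fixed size, as in \cite{BMV}, does not change $\mathfrak C$.

\subsection{Conjugate variables}
The free difference quotients are defined on words by $\partial_iw=\sum_{w=uX_iv}u\otimes v$. Elements $\xi_i\in L^2(\tau)$ are \emph{conjugate variables} if $\tau(\xi_if)=(\tau\otimes\tau)(\partial_if)$ for all $f$. The \emph{free Fisher information} is $I(\tau)=\sum_i\|\xi_i\|_2^2$, and is infinite if they do not exist. Suppose $I(\tau)<\infty$. We use three known facts.

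First \cite{Voi}, the $\xi_i$ are selfadjoint, the $\partial_i$ are closable in $L^2$, and
\begin{equation}\label{adjoint}
\partial_i^*(g\otimes h)=g\xi_ih-(\mathrm{id}\otimes\tau)(\partial_ig)\,h-g\,(\tau\otimes\mathrm{id})(\partial_ih).
\end{equation}
If $\us$ is a standard semicircular family free from $\ua$, then $(\ua,\us)$ has conjugate variables $(\underline\xi,\us)$.

Second \cite[Proposition 3.7]{MSW}, for $f\in\CX$ and $x,y\in W^*(\tau)$,
\begin{equation}\label{msw}
\big|(\tau\otimes\tau)\big((x\otimes1)\,\partial_if\,(1\otimes y)\big)\big|
\le4\|\xi_i\|_2\big(\|fy\|_2\|x\|+\|xf\|_2\|y\|\big).
\end{equation}

Third, let $L$ be the positive selfadjoint operator associated with the closure of $\E(f)=\sum_i\|\partial_if\|_2^2$. The maps $e^{-tL}$ are unital, completely positive and trace preserving \cite{CiS,Dab10}. In particular they contract the $L^1$ norm.

\subsection{Convex traces and semicircular families}
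For a tuple of polynomials evaluated in a tracial von Neumann algebra $N$, we regard the Jacobian $J\underline F=(\partial_jF_i)_{i,j}$ as a matrix over $N\bar\otimes N^{\rm op}$. The chain rule reads $J(\underline F\circ\underline G)=J\underline F(\underline G)\cdot J\underline G$.

\begin{definition}\label{convex}
We call $\tau$ \emph{convex} if its conjugate variables are polynomials in $\ua$ and $J\underline\xi(\ua)\succeq c$ for some constant $c>0$.
\end{definition}

The inequality is the condition $CD(c,\infty)$ of \cite{Diez}. It is required only at $\ua$.

\begin{example}\label{gibbs}
Let $V=V^\star$ be a polynomial such that $\operatorname{Tr}(V(\uA)-\frac c2\sum A_i^2)$ is convex on every $\mathbb S_k^n$. One may take $V=\frac12\sum X_i^2+\sum_j\ell_j(\uX)^4$ with arbitrary real linear forms $\ell_j$. Every limit distribution of the random matrices with density proportional to $e^{-k\operatorname{Tr}V}$ is a bounded trace whose conjugate variables are the cyclic derivatives of $V$ \cite{GM}. Such a \emph{free Gibbs law} is convex. To see this, test the complexified Hessian on matrices of the form $\sum g(\uA)Gh(\uA)$ with $G$ an independent GUE matrix, average over $G$, and pass to the limit.
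\end{example}

A polynomial $G$ in a standard semicircular family of any size is the orthogonal sum of its Wigner chaos components $G_m$, and \cite{Boz,BS}
\begin{equation}\label{chaos}
\|G_m\|\le(m+1)\|G_m\|_2,\qquad\sum_mm\|G_m\|_2^2=\sum_j\|\partial_jG\|_2^2 .
\end{equation}
If $h$ is a standard semicircular element free from $N$, then for $x_j,y_j\in N$,
\begin{equation}\label{sandwich}
\Big\|\sum_jx_jhy_j\Big\|\le2\Big\|\sum_jx_j\otimes y_j\Big\|_{N\bar\otimes N^{\rm op}} .
\end{equation}
Indeed, write $h=\ell+\ell^\star$ with $\ell^\star x\ell=\tau(x)$ for $x\in N$, and let $U=\sum x_j\otimes y_j$. The squared norms of the two resulting sums are the norms of the two partial traces of $UU^\star$.

\section{Christoffel-Darboux Kernels and Conjugate Variables}

\subsection{A Christoffel-Darboux identity}
The next lemma builds a reproducing formula in degree $d_1+d_2+1$ out of reproducing formulas in degrees $d_1$ and $d_2$. These need not come from orthogonal projections.

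\begin{lemma}\label{CD}
Let $\uA\in\M_k(\C)^n$, and let $\phi_1,\phi_2\colon\CX\to\M_k(\C)$ be linear maps with $\phi_j(g)=g(\uA)$ on $\CX_{d_j}$. Put $\psi_i(g)=\phi_1(g)A_i-\phi_1(gX_i)$ and $(\psi_i\cdot\phi_2)(g\otimes h)=\psi_i(g)\phi_2(h)$. Then
\begin{equation}\label{CDeq}
f(\uA)=\phi_1(f)+\sum_{i=1}^n(\psi_i\cdot\phi_2)(\partial_if),\qquad f\in\CX_{d_1+d_2+1}.
\end{equation}
\end{lemma}

\begin{proof}
For a word $w$, the sum $\sum_i\sum_{w=uX_iv}\psi_i(u)\uA^v$ telescopes to $\uA^w-\phi_1(w)$. We have $\psi_i(u)=0$ when $|u|<d_1$. In the remaining terms $|v|\le d_2$, so $\uA^v=\phi_2(v)$.
\end{proof}

\subsection{Finite Fisher information and the Siciak functions}

\begin{theorem}\label{polya}
Suppose that $I(\tau)<\infty$, and let $\Theta=5\cdot10^5R\sqrt{nI(\tau)}$. For every $f\in\CX_d$ and every word $w$,
\[
R^{|w|}|c_w(f)|\le\Theta^d\|f\|_1 .
\]
\end{theorem}

Inequality \eqref{msw} needs operator norms, so each use of it forces us to discard a small projection. Halving the degree keeps the total loss under control.

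\begin{proof}
After rescaling, $R=1$. Put $\sigma=\sum_i\|\xi_i\|_2\le\sqrt{nI(\tau)}$. Since $\tau(\xi_ia_i)=1$, we have $\sigma\ge1$. Write $[f]=\max_w|c_w(f)|$. For $0<\alpha\le1$, let $N_d(\alpha)\in[1,\infty]$ be the least constant such that
\[
[f]\le N_d(\alpha)\|f(\ua)p\|
\]
for all $f\in\CX_d$ and all projections $p\in W^*(\tau)$ with $\tau(p)\ge\alpha$. It is nonincreasing in $\alpha$, and $N_0=1$.

\emph{Step 1: representing the coefficients.} Let $0<\beta<\alpha$ and $\delta=\alpha-\beta$. Suppose $N_e(\beta)<\infty$ and $\tau(p)\ge\alpha$. We claim that
\begin{equation}\label{L1}
[g]\le\delta^{-1}N_e(\beta)\|gp\|_1,\qquad g\in\CX_e .
\end{equation}
For $0<t<[g]/N_e(\beta)$, let $r\le p$ be the spectral projection of $|gp|$ for $(t,\infty)$. Then $\|g(p-r)\|\le t$, which forces $\tau(p-r)<\beta$. So $\|gp\|_1\ge t\tau(r)\ge t\delta$, and \eqref{L1} follows.

By \eqref{L1} and the Hahn-Banach theorem, each coefficient functional on $\CX_e$ has the form $g\mapsto\tau(gy)$, with $y=py\in W^*(\tau)$ and $\|y\|\le N_e(\beta)/\delta$. Taking adjoints, it also has the form $g\mapsto\tau(xg)$, with $x=xp$ and the same bound.

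\emph{Step 2: the recursion.} Let $d=d_1+d_2+1$, and suppose that $N'=N_{d_1}(\beta)$ and $N''=N_{d_2}(\beta)$ are finite. We claim that
\begin{equation}\label{rec}
N_d(\alpha)\le17\sigma(d+1)\delta^{-2}N'N''.
\end{equation}
Let $f\in\CX_d$, $\tau(p)\ge\alpha$ and $\varepsilon=\|fp\|$. Write $f(\ua)=U|f(\ua)|$ with $U$ unitary. The projection $q=UpU^\star$ has $\tau(q)\ge\alpha$ and $\|qf\|=\varepsilon$.

Fix $w=X_{i_1}\cdots X_{i_l}$ with $l\le d$. Using matrix units indexed by $0,\dots,l$, set $A_i=\sum_{s\colon i_s=i}e_{s-1,s}$. Each entry of $g(\uA)$ is zero or a coefficient of $g$, and $g(\uA)_{0,l}=c_w(g)$. Step 1, applied to $q$ and to $p$, gives maps $\phi_1,\phi_2$ as in Lemma \ref{CD} of the following form. The entries of $\phi_1$ are functionals $\tau(x\,\cdot)$ with $x=xq$ and $\|x\|\le N'/\delta$. The entries of $\phi_2$ are functionals $\tau(\cdot\,y)$ with $y=py$ and $\|y\|\le N''/\delta$.

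We have $\tau(xga_i)=\tau(a_ixg)$, and each column of $A_i$ contains at most one nonzero entry. So the entries of $\psi_i$ are functionals $\tau(x'\,\cdot)$ with $x'=x'q$ and $\|x'\|\le2N'/\delta$. Note that $\|x'f\|\le\varepsilon\|x'\|$ and $\|fy\|\le\varepsilon\|y\|$. Taking the $(0,l)$ entry of \eqref{CDeq} and applying \eqref{msw} to each term, we get
\[
|c_w(f)|\le\varepsilon\frac{N'}\delta+(l+1)\cdot8\sigma\varepsilon\cdot\frac{2N'}{\delta}\cdot\frac{N''}{\delta}.
\]
This proves \eqref{rec}.

\emph{Step 3: induction.} Put $\alpha_d=1-1/(d+2)$. We show that $N_d(\alpha_d)\le\Theta^d(d+1)^{-3}$, which is clear for $d=0$. For $d\ge1$ take $d_2=\lfloor d/2\rfloor$, $d_1=d-1-d_2$, $\alpha=\alpha_d$ and $\beta=\alpha_{d_2}\ge\alpha_{d_1}$. Then
\[
\delta\ge\frac d{(d+2)(d+4)}\ge\frac1{15d},\qquad(d_1+1)(d_2+1)\ge\frac{d(d+1)}4 .
\]
By \eqref{rec} and the induction hypothesis,
\[
N_d(\alpha_d)\le7650\,\sigma d^3\cdot\frac{64\,\Theta^{d-1}}{d^3(d+1)^3}\le\frac{\Theta^d}{(d+1)^3}.
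\]
For $d\ge1$ the theorem now follows from \eqref{L1} with $p=1$ and $\beta=\alpha_d$. For $d=0$ it is trivial.
\end{proof}

\begin{corollary}\label{siciak}
If $I(\tau)<\infty$, then $\tau$ has the $\mathfrak C$-Bernstein-Markov property with $\mathfrak C\le(n+1)\Theta$. For all $k$, all $d\ge1$ and all $\uA\in\M_k(\C)^n$,
\[
K_d(\uA)^{1/d},\ \Phi^\bullet_\tau(\uA),\ \Sigma^\bullet_\tau(\uA)\ \le\ \Theta^2(1+n\|\uA\|/R)^2 .
\]
Moreover $\frac12\log\Sigma^\bullet_\tau-\log^+\|\uA\|$ is bounded for each $k$, so the Monge-Amp\`ere measure of $\frac12\log\Sigma^\bullet_\tau$ is a probability measure.
\end{corollary}

\begin{proof}
Summing Theorem \ref{polya} over words gives $\|f(\uA)\|\le\Theta^d(1+n\|\uA\|/R)^d\|f\|_1$ for any operator tuple, including $\ua$. If $\|\sum c_w\otimes\ua^w\|\le1$, applying the theorem to the polynomials $\sum\langle c_wu,v\rangle w$ gives $R^{|w|}\|c_w\|\le\Theta^d$. This proves the upper bounds. The lower bound on $\Sigma^\bullet_\tau$ comes from the polynomials $1$ and $X_i/R$. The last assertion holds for every plurisubharmonic function of exactly logarithmic growth \cite[Proposition 3.34]{GZ}.
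\end{proof}

\begin{example}\label{amenable}
The constant $\mathfrak C$ can exceed one. The maps $t\mapsto2t$ and $t\mapsto2t+1$ generate a free semigroup inside an amenable group $\Gamma$. Let $z\in L(\Gamma)$ be the average of the two corresponding unitaries. The powers of $z$ are orthogonal, $\|z^j\|_2^2=2^{-j}$, and $\|z^j\|=1$ by amenability. Put $a_1=\Re z+s_1/4$ and $a_2=\Im z+s_2/4$, with $\us$ a semicircular pair free from $L(\Gamma)$. The conjugate variables $4E_{W^*(\ua)}(s_i)$ are bounded \cite{Voi}.

Write $a_1+ia_2=z+\zeta$, where $\zeta$ is circular of variance $1/8$, and let $f=(X_1+iX_2)^d$. The products $z^{j_0}\zeta z^{j_1}\cdots\zeta z^{j_m}$ are orthogonal, with squared norms $8^{-m}2^{-(j_0+\dots+j_m)}$. Thus $\|f\|_2^2=(5/8)^d$. The conditional expectation of $f(\ua)$ onto $L(\Gamma)$ is $z^d$, so $\|f\|_\infty\ge1$ and $\mathfrak C\ge\sqrt{8/5}$.
\end{example}

\subsection{A Bernstein inequality}
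The exponential constant in Theorem \ref{polya} becomes harmless after taking a root of order $2d$.

\begin{proposition}\label{bernstein}
If the conjugate variables of $\tau$ are polynomials, there is a constant $B$ such that for all $d\ge1$ and $f\in\CX_d$,
\[
\E(f)\le Bd\,\|f\|_2^2,\qquad\|(1+L/d)^2f\|_2\le(1+B)^2\|f\|_2 .
\]
\end{proposition}

\begin{proof}
By \eqref{adjoint}, polynomials lie in the domain of $L$, and for a word $w$,
\[
Lw=\sum_i\sum_{w=uX_iv}u\xi_iv-2\sum_i\sum_{w=uX_iu'X_iv}\tau(u')\,uv .
\]
Let $|f|_\rho=\sum_w|c_w(f)|\rho^{|w|}$ with $\rho=2R$, and let $D=\max_i\deg\xi_i$. Since $|\tau(u')|\le(\rho/2)^{|u'|}$, summing a geometric series gives $|Lg|_\rho\le C_1(\deg g)|g|_\rho$. Also $\deg Lg\le\deg g+D$. Theorem \ref{polya} gives $|f|_\rho\le C_2^d\|f\|_2$. Therefore
\[
\|L^{2d}f\|_2\le|L^{2d}f|_\rho\le\big(C_1(1+2D)d\big)^{2d}C_2^d\|f\|_2=(Bd)^{2d}\|f\|_2 .
\]
Let $\|f\|_2=1$, and let $\nu$ be the spectral measure of $L/d$ in the vector $f$. We have shown that the identity function has norm at most $B$ in $L^{4d}(\nu)$. The same bound then holds in $L^1(\nu)$ and in $L^4(\nu)$, which gives both claims.
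\end{proof}

\subsection{The Haagerup inequality for convex traces}

\begin{theorem}\label{haagerup}
If $\tau$ is convex, there is a constant $C$ such that
\[
\|f\|_\infty\le Cd^{3/2}\|f\|_2,\qquad f\in\CX_d,\quad d\ge1 .
\]
In particular $\tau$ has the Bernstein-Markov property.
\end{theorem}

The exponent cannot be lowered. For a semicircular family, the orthonormal polynomial of degree $j$ in $X_1$ takes the value $j+1$ at the edge of the spectrum, so $K_d(\ua)\ge\sum_{j\le d}(j+1)^2$.

Before the proof, we approximate $\ua$ by uniformly Lipschitz polynomials in semicircular variables. Representations of this kind are obtained in \cite{GS09,Diez} from free diffusions. We use instead a free version of the contraction estimate for Hamiltonian Monte Carlo \cite{MS}, which needs no stochastic calculus.

\begin{lemma}\label{lip}
Let $\tau$ be convex with constant $c$, and let $\varepsilon>0$. In some tracial von Neumann algebra there are a tuple $\ua'$ of law $\tau$, a finite semicircular family $\us$, and selfadjoint polynomials $\up=(p_1,\dots,p_n)$ such that
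\[
\|\up(\us)-\ua'\|\le\varepsilon,\qquad\|J\up(\us)\|^2\le17/c .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a flow preserving the law.} Let $\mathcal H$ be the derivation of $\C\langle\uX,\uS\rangle$ with $\mathcal HX_i=S_i$ and $\mathcal HS_i=-\xi_i(\uX)$. Evaluate at $(\ua,\us^1)$, where $\us^1$ is a semicircular $n$-tuple free from $\ua$. With $\mathcal D$ denoting cyclic derivatives, the conjugate relations give
\begin{align*}
\tau(\mathcal HF)&=\sum_i\tau(s^1_i\,\mathcal D_{X_i}F)-\tau(\xi_i\,\mathcal D_{S_i}F)\\
&=\sum_i(\tau\otimes\tau)(\partial_{S_i}\mathcal D_{X_i}F-\partial_{X_i}\mathcal D_{S_i}F)=0 .
\end{align*}
The last equality holds because, for a word $F$, both terms delete one $X_i$ and one $S_i$ from the cyclic word and multiply the traces of the two remaining arcs.

Let $\mathcal A$ be the Banach $\star$-algebra of power series in $(\uX,\uS)$ with the norm $|\cdot|_\rho$, where now $\rho=2\max(R,2)$. The system $\dot{\underline x}=\underline y$, $\dot{\underline y}=-\underline\xi(\underline x)$ with initial value $(\uX,\uS)$ has a solution in $\mathcal A^{2n}$. It is holomorphic in the time $\theta$ near zero and selfadjoint for real $\theta$. For a polynomial $F$, the $j$th derivative of $\tau(F(\underline x_\theta,\underline y_\theta))$ at zero is $\tau(\mathcal H^jF)$, which vanishes for $j\ge1$. Hence $\underline x_\theta(\ua,\us^1)$ has law $\tau$.

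In $\mathcal A^n$ we have $\underline x_\theta=\uX+\theta\uS-\frac{\theta^2}2\underline\xi+O(\theta^3)$. Values and Jacobians are jointly norm continuous in an element of $\mathcal A$ and a tuple of norm at most $3\rho/4$. At $(\ua,\us^1)$ we thus get $J_X\underline x_\theta=1-\frac{\theta^2}2J\underline\xi+O(\theta^3)$. By convexity we can fix $\theta>0$ so small that
\[
\|J_X\underline x_\theta\|\le\lambda:=1-c\theta^2/4,\qquad\|J_S\underline x_\theta\|\le2\theta .
\]

\emph{Step 2: iteration.} Let $\us=(\us^1,\dots,\us^r)$ be a semicircular family free from $\ua$. Put $\ua^0=\ua$ and $\ua^j=\underline x_\theta(\ua^{j-1},\us^j)$. Each pair $(\ua^{j-1},\us^j)$ has the law of $(\ua,\us^1)$, so the bounds above hold at every step. Note that $\sum_{j\ge0}4\theta^2\lambda^{2j}\le16/c$. Truncate $\underline x_\theta$ at a high degree and compose $r$ times. By the chain rule and continuity, we obtain selfadjoint polynomials $\uQ$ which satisfy, at $(\ua,\us)$,
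\[
\|\uQ-\ua^r\|\le\varepsilon/2,\qquad\|J_X\uQ\|\le2\lambda^r,\qquad\|J_S\uQ\|^2\le17/c .
\]

\emph{Step 3: removing $\ua$.} Let $E$ be the conditional expectation onto $W^*(\us)$. By freeness, $E(\uQ(\ua,\us))=\up(\us)$ for selfadjoint polynomials $\up$. By \eqref{adjoint}, the adjoints of the difference quotients in $\us$ send tensors of polynomials in $\us$ to polynomials in $\us$. Duality then gives $J\up=(E\otimes E)(J_S\uQ)$, so $\|J\up\|^2\le17/c$.

Take a semicircular element $h$ free from $(\ua,\us)$, and put $\ua(t)=e^{ith}\ua e^{-ith}$. The law of $(\ua(t),\us,h)$ does not depend on $t$. Differentiating and using \eqref{sandwich}, we find
\[
\Big\|\frac{d}{dt}Q_i(\ua(t),\us)\Big\|
\le2\Big\|\sum_j\partial_{X_j}Q_i\cdot(1\otimes a_j-a_j\otimes1)\Big\|\le8nR\lambda^r .
\]
The characteristic function $\tau(e^{ith})$ vanishes at some $t_0\in(0,2)$. Then $\ua(t_0)$ is free from $(\ua,\us)$, so the conditional expectation of $\uQ(\ua(t_0),\us)$ onto $W^*(\ua,\us)$ is $\up(\us)$. Consequently $\|\uQ(\ua,\us)-\up(\us)\|\le16nR\lambda^r$. Choose $r$ so that this is at most $\varepsilon/2$, and take $\ua'=\ua^r$.
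\end{proof}

\begin{proof}[Proof of Theorem \ref{haagerup}]
Let $G$ be a polynomial in semicircular variables, let $M\ge1$ be an integer, and put $G'=\sum_{m<M}G_m$. By \eqref{chaos}, $\|G'\|\le M^{3/2}\|G'\|_2$. Since $\|G'\|_2^2\le\|G\|_1\|G'\|$, we get $\|G'\|_2^2\le M^3\|G\|_1^2$. Hence
\[
\|G\|_2^2\le M^3\|G\|_1^2+\frac1M\sum_j\|\partial_jG\|_2^2 .
\]
Take $G=f(\up(\us))$ with $\up$ from Lemma \ref{lip}. By the chain rule, the last sum is at most $\frac{17}c\sum_i\|(\partial_if)(\up(\us))\|_2^2$. Letting $\varepsilon\to0$ with $f$ fixed gives
\begin{equation}\label{nash}
\|f\|_2^2\le M^3\|f\|_1^2+\frac{17}{cM}\E(f).
\end{equation}
This extends by closure to the domain of $\E$.

We now follow Nash \cite{Nash}. For $g\in L^2(\tau)$ with $\|g\|_1\le1$, put $u(t)=\|e^{-tL}g\|_2^2$. Then $u'=-2\E(e^{-tL}g)$ and $\|e^{-tL}g\|_1\le1$. As long as $u\ge2$, inequality \eqref{nash} with $M=\lfloor(u/2)^{1/3}\rfloor$ gives $-u'\ge cu^{4/3}/43$. Since $u$ is nonincreasing, $u(t)\le\max\{2,(129/ct)^3\}$. By duality,
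\[
\|e^{-tL}g\|_\infty\le C_3(1+t^{-3/2})\|g\|_2,\qquad g\in L^2(\tau).
\]
Finally, let $f\in\CX_d$ and $g=(1+L/d)^2f$. The spectral theorem gives $f=\int_0^\infty te^{-t}e^{-tL/d}g\,dt$. By Proposition \ref{bernstein},
\[
\|f\|_\infty\le C_3(1+B)^2\|f\|_2\int_0^\infty te^{-t}\big(1+(d/t)^{3/2}\big)\,dt\le Cd^{3/2}\|f\|_2 .\qedhere
\]
\end{proof}

\begin{remark}
It is asserted in \cite[Example 3.12]{BMV} that two free semicirculars lack the Bernstein-Markov property. That argument uses coefficients from $W^*(\tau)$, whereas the definition only involves $\M_k(\C)$ with $k$ fixed. For the property as defined, the assertion is already ruled out by \eqref{chaos}.
\end{remark}

\subsection{Asymptotics of the kernels}
The growth rates in \cite{BMV} are regularized upper limits. For the traces considered here, the limit exists and needs no regularization.

\begin{theorem}\label{green}
Suppose that the conjugate variables of $\tau$ are polynomials, and fix $k$. The limit
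\[
g_\tau(\uA)=\lim_{d\to\infty}\frac1{2d}\log\tr_k\big(\kappa_{\tau,d}(\uA,\uA^\star)(I_k)\big)
\]
exists at every $\uA\in\M_k(\C)^n$ and is plurisubharmonic. If $\tau$ is convex, then $\Phi^2_\tau=\Phi^\infty_\tau=e^{2g_\tau}$ everywhere. In that case, for every compact set of tuples that generate $\M_k(\C)$ as a unital algebra, there is a constant $C'$ such that on this set
\[
(C'd)^{-1}e^{2dg_\tau}\le K_d\le C'd^3e^{2dg_\tau},\qquad d\ge1 .
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{CD} with $\phi_j(g)=(\Pi_{d_j}g)(\uA)$, where $\Pi_d$ is the orthogonal projection onto $\CX_d$. Between unit vectors, the matrix coefficients of $\phi_j$ have norm at most $K_{d_j}^{1/2}$ on $L^2(\tau)$. Those of $\psi_i$ have norm at most $(\|\uA\|+R)K_{d_1}^{1/2}$. So
\[
\|f(\uA)\|\le K_{d_1}^{1/2}\|f\|_2+k(\|\uA\|+R)\big(nK_{d_1}K_{d_2}\E(f)\big)^{1/2}.
\]
By Proposition \ref{bernstein}, on any ball there is a constant $B_1\ge1$ with
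\[
K_{d+e}\le B_1(d+e)K_dK_e,\qquad d,e\ge1 .
\]
Recall from \cite{Ham} that $u_d/d$ has a limit whenever $u_{d+e}\le u_d+u_e+\eta(d+e)$, with $\eta$ nondecreasing and $\sum\eta(d)/d^2<\infty$. Hence $\frac1{2d}\log K_d$ converges, and its limit is $g_\tau$ by the comparison following \eqref{rankone}. The functions $b_d=4B_1dK_d$ satisfy $b_{2d}\le b_d^2$. Thus the plurisubharmonic functions $\frac1{2d}\log b_d$ decrease to $g_\tau\ge0$ along $d,2d,4d,\dots$. This proves that $g_\tau$ is plurisubharmonic and gives the lower bound on $K_d$.

If $\tau$ is convex, then $S_d\le K_d\le C^2d^3S_d$ by Theorem \ref{haagerup}. Now \eqref{compare} gives $\Phi^\bullet_\tau=e^{2g_\tau}$. Suppose that $\uA$ generates $\M_k(\C)$. For unit vectors $u,v$ there is $h\in\CX_{k^2}$ with $h(\uA)=uv^\star$ and $\|h\|_\infty^2\le B_2$, where $B_2$ is locally uniform in $\uA$. Inserting a suitable $h$ between two extremal polynomials gives $S_{d+e+k^2}\ge S_dS_e/B_2$. So $\log(S_{d-k^2}/B_2)$ is superadditive for $d\ge k^2$, and $S_d\le B_2e^{2(d+k^2)g_\tau}$. This gives the upper bound.
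\end{proof}

\subsection{Level sets and the support}
Conjecture 4.1 of \cite{BMV} concerns the matrix tuples at which the regularized growth rate of $\tr_k\kappa_{\tau,d}(\uA,\uA^\star)(I_k)$ is at most $n$. It predicts that their moments approach those of $\tau$, and that the largest value of $\|f(\uA)\|$ on them approaches $\|f\|_\infty$.

\begin{example}\label{false}
Let $\tau$ be the law of $n\ge2$ free semicirculars. Its orthonormal polynomials satisfy $P_{X_i}=X_i$ and $P_{X_iX_jw}=X_iP_{X_jw}-\delta_{ij}P_w$. So $|P_w(0)|=1$ if $w$ is a product of squares of letters, and $P_w(0)=0$ otherwise. The kernel at $0$ is therefore $\sum_{j\le d/2}n^j$, with growth rate $\sqrt n<n$. By Theorem \ref{green}, regularization does not change this value. The zero tuple thus lies in the conjectured level set for every $k$, and the conjecture fails for $f=X_1^2$.
\end{example}

In view of \eqref{rankone}, we replace the identity by rank one projections and set
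\[
\Omega_d^{(k)}=\big\{\uA\in\mathbb S_k^n\colon\ \kappa_{\tau,d}(\uA,\uA)(uu^\star)\preceq d^4I_k\text{ for all unit vectors }u\big\}.
\]

\begin{theorem}\label{support}
Let $\tau$ be convex and $n\ge2$.
\begin{enumerate}
\item Let $\underline b$ be a tuple of bounded selfadjoint operators. If $\ua\mapsto\underline b$ extends to a representation of $C^*(\tau)$, then $K_d(\underline b)\le C^2d^3$. Otherwise $K_d(\underline b)$ grows exponentially.
\item There is $\gamma>0$ such that for every nonconstant $f$, all $d\ge2\deg f$, all $k$ and all $\uA\in\Omega_d^{(k)}$,
\[
|\tr_kf(\uA)-\tau(f)|\le C_fe^{-\gamma d},\qquad\|f(\uA)\|\le d^{4\deg f/d}\|f\|_\infty .
\]
Moreover $\|f(\uA)\|\to\|f\|_\infty$ as $d\to\infty$, uniformly in $k$ and $\uA\in\Omega_d^{(k)}$.
\item A sequence $\uA^{(k)}\in\mathbb S_k^n$ converges strongly to $\tau$ if and only if, for each $d>C^2$, it lies in $\Omega_d^{(k)}$ for all large $k$. Such sequences exist.
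\end{enumerate}
\end{theorem}

Unlike in the commutative case, the sublevel sets determine the distribution itself. The reason is a spectral gap, which is also combined with rapid decay in \cite{AJW} to prove uniqueness of the trace.

\begin{proof}
For a selfadjoint tuple $\underline b$ and $2m\deg f\le d$, the polynomial $(f^\star f)^m$ gives
\begin{equation}\label{power}
\|f(\underline b)\|^{2m}\le K_d(\underline b)^{1/2}\|f\|_\infty^{2m}.
\end{equation}
Together with Theorem \ref{haagerup}, this proves (1). With $m=\lfloor d/(2\deg f)\rfloor$, it also gives the norm bound in (2).

For the moments, put $D_i=(\mathrm{id}\otimes\tau)\partial_i$. These maps are bounded on $L^2(\tau)$ whenever the $\partial_j\xi_i$ are bounded; see \cite{Dab14} or \cite[Section 2.4]{BM}. We use the following identity, which goes back to \cite{Dab10}:
\[
(n-1)(g-\tau(g))=\sum_i\big(D_i[g,X_i]-[D_ig,X_i]\big).
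\]
To verify it, expand $D_i[g,X_i]$ by the Leibniz rule and use the telescoping sum $w-\tau(w)=\sum_i\sum_{w=uX_iv}\big(uX_i\tau(v)-u\tau(vX_i)\big)$. Pairing the identity with $g$ shows that $\|g\|_2\le C_4\sum_i\|[g,X_i]\|_2$ when $\tau(g)=0$.

Consequently the selfadjoint operator
\[
Tg=g-\frac1{4nR^2}\sum_i[[g,X_i],X_i]
\]
has norm $\vartheta<1$ on the orthogonal complement of the constants. The polynomial $T^m(f-\tau(f))$ has degree at most $\deg f+2m$, and differs from $f-\tau(f)$ by a sum of commutators. With $m=\lfloor(d-\deg f)/2\rfloor$ we obtain
\[
|\tr_kf(\uA)-\tau(f)|\le K_d(\uA)^{1/2}\|T^m(f-\tau(f))\|_2\le d^2\vartheta^m\|f\|_2 .
\]
This is the moment bound. Apply it to $(f^\star f)^j$ and use $\|f(\uA)\|^{2j}\ge\tr_k(f^\star f)^j(\uA)$. Since $\|f\|_{2j}\to\|f\|_\infty$, we get the asymptotic lower bound on $\|f(\uA)\|$, and (2) is proved.

The ``if'' part of (3) follows from (2). Conversely, strong convergence implies $K_d(\uA^{(k)})\to K_d(\ua)\le C^2d^3<d^4$, because pointwise convergence of seminorms on $\CX_d$ is uniform on its unit ball. Finally, independent GUE matrices converge strongly to a semicircular family almost surely \cite{HT}. Evaluating the polynomials of Lemma \ref{lip} on them, and letting $\varepsilon\to0$ slowly with $k$, gives a sequence converging strongly to $\tau$.
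\end{proof}

For the potentials treated in \cite{GS09,JNP}, the random matrices of Example \ref{gibbs} are known to converge strongly. By (3), they eventually lie in these level sets.

\section{Conclusion and Perspectives}\label{concl}

The role of conjugate variables is now fairly clear: their existence gives exponential Bernstein-Markov constants, and convexity gives polynomial ones. We have not determined the behavior of the Monge-Amp\`ere measures of Corollary \ref{siciak} as $k\to\infty$. Nor have we been able to replace Fisher information by the microstates free entropy $\chi$ of \cite{Voi2}. In one variable this is possible, since a measure of finite logarithmic energy does not charge polar sets.

\begin{conjecture}
If $\chi(\ua)>-\infty$, then $\tau$ has the $\mathfrak C$-Bernstein-Markov property for some $\mathfrak C$, and its Siciak functions are finite.
\end{conjecture}

As evidence, we treat the leading coefficients of analytic polynomials.

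\begin{proposition}
Let $n=2m$ and $z_j=a_{2j-1}+ia_{2j}$. If $\chi(\ua)>-\infty$, there is $\eta>0$ such that $\|f(\underline z)\|_2\ge\eta^d|c_w(f)|$ for all $f\in\C\langle Z_1,\dots,Z_m\rangle_d$ and all words $w$ of length $d$.
\end{proposition}

\begin{proof}
Berndtsson \cite{Ber} proved that $-\log\int e^{-\psi(t,\zeta)}d\zeta$ is subharmonic in $t$ whenever $\psi$ is plurisubharmonic on $\C\times\C^N$ and invariant under $\zeta\mapsto e^{i\theta}\zeta$. Let $\zeta,\zeta'$ be independent centered circular Gaussian vectors. Let $\varphi$ be continuous, bounded below, plurisubharmonic and invariant under the circle action. Then $-\log\mathbb Ee^{-\varphi(\zeta,t\zeta')}$ is subharmonic and radial in $t$, so
\begin{equation}\label{slice}
\mathbb Ee^{-\varphi(\zeta,\zeta')}\le\mathbb Ee^{-\varphi(\zeta,0)} .
\end{equation}

Assume $d\ge1$ and $c_w(f)=1$. Let $\uA\in\M_k(\C)^m$ have independent complex Gaussian entries of variance $1/k$, and let $t$ be an independent standard complex Gaussian. Fix $\varepsilon>0$ and put
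\[
b=\lfloor k/2d\rfloor,\quad\lambda=bk/4,\quad F=t^df(\uA/t),\quad\varphi=\lambda\log(\varepsilon+\tr_kF^\star F).
\]
Consider the event that $1\le|t|\le2$ and $\uA/t$ is a microstate for $\underline z$. Since $\chi(\ua)>-\infty$, it has probability at least $e^{-Hk^2}$ for infinitely many $k$, with $H$ depending only on $\ua$. For such $k$ and sufficiently accurate microstates,
\begin{equation}\label{low}
\mathbb Ee^{-\varphi}\ge e^{-Hk^2}\big(4^d(\|f(\underline z)\|_2^2+2\varepsilon)\big)^{-\lambda}.
\end{equation}

For an upper bound, first set $t=0$ by \eqref{slice}. Let $i_1,\dots,i_{bd}$ be the letters of $w$, read from right to left and repeated $b$ times. We reduce $\uA$ to a weighted path, one basis vector at a time. After $j$ steps, $A_ie_l=\delta_{i,i_l}y_le_{l+1}$ for $l\le j$, and $\uA$ acts on the span of $e_{j+1},\dots,e_k$ as an independent Gaussian tuple $\uB$.

For fixed weights, $\varphi$ is invariant under $\uB\mapsto e^{i\theta}\uB$, since a diagonal unitary conjugation can change the phases of the $y_l$ without changing $\uB$. By \eqref{slice}, we may thus set to zero the first row of every $B_i$, and the first column of $B_i$ for $i\ne i_{j+1}$. A unitary conjugation turns the remaining first column into $y_{j+1}e_{j+2}$ and preserves the law of the rest. This completes step $j+1$. After $bd$ steps, set $\uB=0$.

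The variables $ky_l^2$ are independent and Gamma distributed, with shape parameters $k-l\ge k/2$. Hence $\mathbb Ey_l^{-k/2}\le5^{k/4}$ for large $k$. On the path, $\|Fe_{sd+1}\|=y_{sd+1}\cdots y_{sd+d}$ for $0\le s<b$. The arithmetic-geometric mean inequality gives $\tr_kF^\star F\ge\frac bk\prod_ly_l^{2/b}$, so
\[
\mathbb Ee^{-\varphi}\le(k/b)^\lambda\,5^{k^2/8}.
\]
Compare this with \eqref{low}, and let $k\to\infty$ and then $\varepsilon\to0$. We obtain $2d\,4^d\|f(\underline z)\|_2^2\ge(5e^{8H})^{-d}$.
\end{proof}

The space of hermitian matrices carries no circle action by scalars, and this is where the argument stops short of the conjecture.

\end{document}
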